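\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Gev}{\mathbb G_{=}}
\newcommand{\TT}{\mathbf T[\alpha]}
\newcommand{\SF}{\mathbf S[\alpha]}
\newcommand{\ag}{\mathsf a}
\newcommand{\bg}{\mathsf b}
\newcommand{\cg}{\mathsf c}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}

\title{On the imprimitivity of the obvious divisors of a Delsarte surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

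\begin{document}

\begin{abstract}
For every Delsarte surface, we give a closed formula for the torsion of the
N\'eron--Severi lattice modulo the obvious divisors. The formula implies two
bounds suggested by Degtyarev and shows that this torsion need not vanish even
for nonsingular surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb C$.

\subsection{Statement of the problem}
Let $\Phi\subset\mathbb P^3$ be the plane $z_0+z_1+z_2+z_3=0$. The complement
of the four lines $z_i=0$ in $\Phi$ has fundamental group
\[
\GG:=(\Z t_0\oplus\Z t_1\oplus\Z t_2\oplus\Z t_3)/(t_0+t_1+t_2+t_3).
\]
A \emph{finite quotient} $\alpha\colon\GG\twoheadrightarrow G$ defines a
covering of this complement. The \emph{Delsarte surface} $\Phi[\alpha]$ is a
smooth projective compactification of the covering, chosen so that the
projection to~$\Phi$ is regular. An irreducible surface
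$\sum_{i=0}^3\prod_{j=0}^3z_j^{a_{ij}}=0$ in $\mathbb P^3$ with
$\det[a_{ij}]\ne0$ is birational to $\Phi[\alpha]$, where $\Ker\alpha$ is
generated by the columns $\sum_ia_{ij}t_i$, see \cite{Sh2,D2}.

The \emph{obvious divisors} are the components of the preimage of the seven
lines $z_i=0$ and $z_0+z_i=0$, $i\ne0$ in the latter. They generate a subgroup
$\SF$ of the N\'eron--Severi lattice (taken modulo torsion), and we study the
birational invariant
\[
\TT:=\Tors\bigl(\NS(\Phi[\alpha])/\SF\bigr).
\]
If $|G|$ is prime to~$6$, then $\SF$ has finite index by a theorem of Shioda,
see \cite{Sh1} and \cite[\S4.5]{D2}, and $\TT$ is the whole quotient.

The question of when $\TT=0$ goes back to Shimada and Takahashi~\cite{ST}, see
\cite[Problem 2.6]{D1}. After computations in small degrees \cite{SSL,ST},
Degtyarev \cite{D1,D2} proved the vanishing for Fermat surfaces, for
cyclic~$G$, and when some $\alpha(t_i)$ is zero. In general, he showed that
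$\TT$ has at most $6+\delta$ generators, where $\delta\in\{0,1\}$ is defined
below, and that its exponent divides $(\exp G)^3/|G|$. On the basis of
experiments, he suggested two stronger bounds \cite[\S6.2]{D2}: the exponent
should divide the \emph{height} of~$\alpha$ (the ratio $m_3/m_1$ below), and
$3+\delta$ generators should suffice if $\Phi[\alpha]$ is simply connected.
Later he asked whether $\TT=0$ for all Delsarte surfaces that are nonsingular
in~$\mathbb P^3$ or have only $ADE$ singularities \cite[\S5]{D3}.

We determine the isomorphism class of $\TT$ for all~$\alpha$, and this settles
these questions.

\subsection{Principal results}
Put $e_i:=t_0+t_i$, $i=1,2,3$. Unless stated otherwise,
$\{i,j,k\}=\{1,2,3\}$. As in~\cite{D2}, we use nine subgroups
$\GG_s\subset\GG$ of rank two:
\begin{itemize}
\item $\GG_{ij}:=\gen{t_i,t_j}$ for the six unordered pairs in $\{0,1,2,3\}$
(the \emph{short} indices);
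\item $\GG_i:=\gen{e_j,e_k}$ for $i=1,2,3$ (the \emph{long} indices).
\end{itemize}
The subgroup $\Gev:=\gen{e_1,e_2,e_3}$ has index two. Let $\delta:=1$ if
$\Ker\alpha\subset\Gev$, and $\delta:=0$ otherwise.

We write $[r_1,\dots,r_n]$ for $\bigoplus\Z/r_i$. Let $G\cong[m_1,m_2,m_3]$ with
$m_1\mid m_2\mid m_3$, and put
\[
N:=m_1^{-1}\Ker\alpha\subset\GG,\qquad N_s:=N\cap\GG_s.
\]
Define the following positive integers:
\begin{itemize}
\item $c_s$ is the greatest integer such that $N_s\subset c_s\GG$;
\item $a_1\mid a_2\mid\dots\mid a_9$ are given by
$\bigoplus_s\Z/c_s\cong[a_1,\dots,a_9]$;
\item $k_i:=[N:N_{0i}+N_{jk}]$ and $z:=\lcm_i\bigl(k_i/\gcd(k_i,c_{0i})\bigr)$;
\item $b:=a_3\gcd(m_1,z)$;
\item $b':=\gcd(c_1,c_2,c_3)$ if $\delta=1$, and $b':=1$ if $\delta=0$.
\end{itemize}

\begin{theorem}[see \S\ref{s.end}]\label{th.main}
For any finite quotient $\alpha\colon\GG\twoheadrightarrow G$,
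\[
\TT\cong[a_1,a_1,a_1,a_2,a_2,b,b'],
\]
with the following corrections to the $2$-primary part in three mutually
exclusive cases.
\begin{itemize}
\item[(E1)] If $m_1$ is even and $N+2\GG=\Gev$, replace $b$ with $b/2$.
\item[(E2)] If $m_1$ is even and, for some~$i$, both $c_{0i}$ and $c_{jk}$ have
smaller $2$-adic valuation than each of the other seven~$c_s$, replace one
pair $a_2,b$ with $2a_2,b/2$.
\item[(E3)] If $m_1$ is odd, $a_1$ is even, and $m_2/a_1\equiv2\bmod4$, replace
one pair $a_1,a_1$ with $a_1/2,2a_1$.
\end{itemize}
\end{theorem}

\begin{corollary}[see \S\ref{s.cor}]\label{cor.zero}
Outside case \textup{(E1)}, one has $|\TT|=a_1^3a_2^2bb'$, and $\TT=0$ if and
only if $a_3=b'=\gcd(m_1,z)=1$. In case \textup{(E1)}, the order is half as
large, and $\TT=0$ if and only if $a_3=b'=1$ and $\gcd(m_1,z)=2$.
\end{corollary}

\begin{corollary}[see \S\ref{s.cor}]\label{cor.bounds}
The exponent of $\TT$ divides $\gcd(m_2,m_3/m_1)$. For each group
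$G=[m_1,m_2,m_3]$ of odd order, this bound is attained by some~$\alpha$. If
$\pi_1(\Phi[\alpha])=0$, then $\TT$ is generated by $3+\delta$ elements.
\end{corollary}

For diagonal surfaces, the upper bound of \cite[\S4.3]{D2} is always attained,
as the examples there suggested.

\begin{corollary}[see \S\ref{s.cor}]\label{cor.diagonal}
Let $\Ker\alpha=\gen{r_1t_1,r_2t_2,r_3t_3}$. Then $\TT\cong\Z/(m_2/m_1)$ if all
$r_i$ are even, and $\TT=0$ otherwise.
\end{corollary}

The question of \cite{D3} has a negative answer.

\begin{corollary}[see \S\ref{s.smooth}]\label{cor.smooth}
For a nonsingular Delsarte surface of degree $d\ge3$ in $\mathbb P^3$ one has
$\TT=0$, except for the following two families, up to a permutation of the
coordinates:
\begin{alignat*}{2}
z_0^{d-1}z_1+z_0z_1^{d-1}+z_2^d+z_3^d&=0,&\qquad
 \TT&\cong[d/\gcd(d,2)],\\
z_0^{d-1}z_1+z_0z_1^{d-1}+z_2^{d-1}z_3+z_2z_3^{d-1}&=0,&
 \TT&\cong[\gcd(d,2),\gcd(d,2)].
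\end{alignat*}
\end{corollary}

\subsection{Contents of the paper}
In \S\ref{S.prelim} we collect elementary facts about the numbers~$c_s$. In
\S\ref{S.module} we recall Degtyarev's expression for $\TT$ in terms of an
Alexander module, which is the only geometric input in
Theorem~\ref{th.main}. We embed this module in a permutation module so that the
cokernel is a lattice of rank~$12$, consisting of quasi-polynomials on~$\GG$.
This step was motivated by Rohrlich's units on Fermat curves~\cite{R}, whose
exponents are quadratic polynomials. The filtration by degree then plays the
role of the filtration in \cite[\S4.2]{D2}. The quadratic terms are treated in
\S\ref{S.leading}. In \S\ref{S.main} we treat the lower terms and solve the
extension problem. The corollaries and some examples occupy \S\ref{S.examples}.

\section{Preliminaries}\label{S.prelim}

\subsection{Conventions}
Working \emph{at} a prime~$p$ means that groups are tensored with $\Z_{(p)}$
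and that orders and other numerical invariants are compared up to units of this
ring. We put $M^*:=\Hom(M,\Z)$, and $M_s:=M\cap\GG_s$ for a lattice
$M\subset\GG$. A single index~$l$ is always long.

\subsection{The nine forms}\label{s.forms}
Let $n_1,n_2,n_3$ and $x_1,x_2,x_3$ be the coordinates in the bases
$t_1,t_2,t_3$ and $e_1,e_2,e_3$, so that $2x_i=n_i-n_j-n_k$. In the latter
coordinates, $\Gev=\Z^3$ and $\GG=\Z^3\cup(\Z+\frac12)^3$. The subgroup $\GG_s$
is the kernel of a primitive form $\chi_s\in\GG^*$:
\[
\chi_{0i}=x_j-x_k\ (j<k),\qquad\chi_{jk}=x_j+x_k,\qquad\chi_i=2x_i.
\]
Modulo a prime~$p$, these forms are pairwise independent in $\GG^*/p$, except
that the three long forms are congruent modulo~$2$.

Up to sign, the short forms are the edges of the tetrahedron with vertices
$0,n_1,n_2,n_3\in\GG^*$. If $v\notin p\GG$, the edges not vanishing at~$v$
modulo~$p$ connect all four vertices. Hence,
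\begin{equation}\label{eq.span}
\text{the short forms with $p\nmid\chi_s(v)$ generate $\GG^*$.}
\end{equation}

\subsection{An auxiliary lattice}\label{s.lattice}
Fix $\alpha$ and put $K:=\Ker\alpha=m_1N$ and $h:=m_2/m_1$. Choose a basis
$v,w,u$ of~$\GG$ such that $K=\gen{m_1v,m_2w,m_3u}$, and let
\[
N':=\gen{v,w,(m_3/m_2)u},\qquad\text{so that}\quad N=\Z v+hN'.
\]
Let $\nu\colon N\to N/hN'=\Z/h$ be the projection, $\nu(v)=1$. Define
$d_s,d_s'>0$ by $\chi_s(N)=d_s\Z$ and $\chi_s(N')=d_s'\Z$. Then $d_s'$ divides
$d_s=\gcd(\chi_s(v),hd_s')$. Since $\GG/N'$ is cyclic, the forms with
$p\mid d_s'$ are all proportional modulo~$p$.

\begin{lemma}\label{lem.c}
One has $c_s=hd_s'/d_s$, and $c_s$ generates $\nu(N_s)$. In particular,
$c_s\mid h\mid c_s\chi_s(v)$, and $c_s=h$ at each prime $p\nmid\chi_s(v)$.
\end{lemma}

\begin{proof}
The set $rv+hN'$ meets $\GG_s$ if and only if $hd_s'\mid r\chi_s(v)$, that is,
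$hd_s'/d_s$ divides~$r$. Next, $c_s\mid h$ because $\GG_s\cap\gen{v,w}$ contains
a primitive vector. Finally, for $r\mid h$, a vector $g\in N$ lies in $r\GG$ if
and only if $r\mid\nu(g)$.
\end{proof}

For an abelian group $W$ that is a sum of nine subgroups $W_s$, put
\[
W(M):=(M\otimes W)\big/\textstyle\sum_sM_s\otimes W_s,\qquad
\bar W:=W\big/\sum_sc_sW_s.
\]
We identify $W(K)$ with $W(N)$ by dividing the first factor by~$m_1$. By
Lemma~\ref{lem.c}, the maps $h\colon N'\to N$ and~$\nu$ induce an exact sequence
\begin{equation}\label{eq.W}
W(N')\xrightarrow{\ h\ }W(N)\xrightarrow{\ \nu\ }\bar W\longrightarrow0.
\end{equation}
For each $p$, some two short forms are independent on $N'/p$. Hence, $N'$ is
the sum of the $N'_s$ with $s$ short. Taking $W=W_s=\Z$, we obtain
\begin{equation}\label{eq.const}
\Z(N)=\Z/a_1,\qquad
N\big/\textstyle\sum_{s\text{ short}}N_s=\Z/\gcd_{s\text{ short}}(c_s).
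\end{equation}

\subsection{The primes $2$ and $3$}
If $h$ is even, we distinguish three types:
\[
\text{I: }v\notin\Gev;\qquad\text{II: }N'\subset\Gev;\qquad
\text{III: }v\in\Gev,\ N'\not\subset\Gev.
\]
In type~I, the vector $v$ is congruent to one of $t_0,\dots,t_3$ modulo $2\GG$.
Exactly three forms are even at~$v$; they are short and form a triangle. Here
$\delta=1$ if and only if $m_1$ is even. In types II and~III, we have
$\delta=1$ and $x_j(v)\equiv x_k(v)\not\equiv x_i(v)\bmod2$ for a unique~$i$.
The short forms even at~$v$ are $\chi_{0i}$ and~$\chi_{jk}$.

\begin{lemma}\label{lem.small}
If $3\mid h$, then $a_1\mid h/3$. If $2\mid h$, then $a_2\mid h/2$ and the
following holds at~$2$.
\begin{enumerate}
\item One has $c_s\mid h/2$ for at least two short indices in types
\textup{I} and \textup{II}, and for at least one in type \textup{III}.
\item In type \textup{II}, $c_l=h$ if $x_l(v)$ is odd.
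\item In type \textup{III}, $c_l=h/\gcd(h,2x_l(v))$ for all~$l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\FF_3^3$ lies on at least two of the planes $x_i=0$,
$x_j=\pm x_k$, whereas at most one $d'_s$ is divisible by~$3$. Likewise, at
most one short $d_s'$ is even, and none in type~II. The long $d_l'$ are even in
type~II and odd in type~III. Now apply Lemma~\ref{lem.c}.
\end{proof}

\section{The Alexander module}\label{S.module}

\subsection{The reduction}
Let $\Lambda:=\Z[\GG]$, with basis $\tau^g$, $g\in\GG$. Put
$\Delta_g:=\tau^g-1$ and $\Delta_i:=\Delta_{t_i}$. Let $A$ be the
$\Lambda$-module with generators $\ag_i,\cg_i$, $i=1,2,3$, and relations
\begin{equation}\label{eq.A}
\begin{gathered}
\Delta_{e_i}\cg_i=0,\qquad\Delta_3(\cg_1+\ag_2)=\Delta_2\ag_3,\\
\Delta_3(\cg_2+\ag_1)=\Delta_1\ag_3,\qquad
\Delta_1(\cg_3+\ag_2)=\Delta_2\ag_1.
\end{gathered}
\end{equation}

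\begin{theorem}[Degtyarev {\cite[\S3.3]{D2}}]\label{th.D}
One has $\Hom(\TT,\Q/\Z)\cong\Tors(A\otimes_\Lambda\Z[G])$.
\end{theorem}

Define $\psi\colon A\to\Lambda$ by $\ag_i\mapsto\Delta_i$, $\cg_i\mapsto0$.
Modulo the $\cg_i$, relations \eqref{eq.A} are the Koszul relations of the
augmentation ideal. Thus $\Ker\psi=\sum\Lambda\cg_i$.

\subsection{Quadratic functions}\label{s.functions}
Let $\Lambda$ act on functions $\GG\to\Z$ by $(\tau^gf)(x)=f(x+g)$. Let
$\theta$ be the characteristic function of $\GG\smallsetminus\Gev$, and put
$\eta_l:=x_l+\frac12\theta$. Define
\begin{alignat*}{4}
f_s&:=\tbinom{\chi_s}2,&\quad q_s&:=\tfrac12\chi_s^2,&\quad
 D_s&:=\gen{1,\chi_s}&\quad&\text{($s$ short)},\\
f_l&:=\lfloor x_l^2\rfloor=x_l^2-\tfrac14\theta,&\quad q_l&:=x_l^2,&
 D_l&:=\gen{1,\theta,\eta_l}&&\text{($l$ long)}.
\end{alignat*}
In both cases, $C_s:=\Lambda f_s=D_s\oplus\Z f_s$. Let
\[
C:=\textstyle\sum C_s,\qquad D:=\sum D_s,\qquad Q:=\sum Q_s,\quad Q_s:=\Z q_s.
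\]
Then $D=\Aff\oplus\Z\eta_1$, where $\Aff:=\Z\oplus\GG^*$ is the group of
integral affine functions. The group $C$ contains all integer-valued
polynomials of degree at most~$2$.

The lattice $Q$ has rank~$6$, and the relations among the $q_s$ are generated by
\begin{equation}\label{eq.par}
q_{0i}+q_{jk}=q_j+q_k,\qquad i=1,2,3.
\end{equation}
They lift to relations among the $C_s$ because of the identity
\begin{equation}\label{eq.identity}
\tbinom m2+\tbinom n2=\bigl\lfloor\tfrac14(m+n-1)^2\bigr\rfloor+
 \bigl\lfloor\tfrac14(m-n)^2\bigr\rfloor,\qquad m,n\in\Z.
\end{equation}
Therefore, taking the quadratic term identifies $C/D$ with~$Q$, and $C$ has
rank~$11$.

Finally, let $\kappa:=n_1\binom{n_2}2$. Then $\tilde C:=C\oplus\Z\kappa$ is a
$\Lambda$-module, and $\GG$ acts trivially on $\tilde C/C$. The constants
$\kappa(g,g',g''):=\Delta_g\Delta_{g'}\Delta_{g''}\kappa$ define an integral
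symmetric trilinear form, and $\kappa(e_1,e_2,e_3)=-1$.

\subsection{An exact sequence}
Let $P:=\bigoplus_sP_s$, where $P_s:=\Z[\GG/\GG_s]$ has generator~$y_s$. Define
$\ev\colon P\to C$ by
\begin{alignat*}{3}
y_{23}&\mapsto\tbinom{n_1}2,&\qquad y_{01}&\mapsto\tbinom{n_2-n_3}2,&\qquad
 y_1&\mapsto\lfloor x_1^2\rfloor,\\
y_{13}&\mapsto\tbinom{n_2}2,& y_{02}&\mapsto\tbinom{n_1-n_3}2,&
 y_2&\mapsto\lfloor x_2^2\rfloor,\\
y_{12}&\mapsto\tbinom{-n_3}2,& y_{03}&\mapsto\tbinom{n_1-n_2}2,&
 y_3&\mapsto\lfloor(x_3+\tfrac12)^2\rfloor,
\end{alignat*}
so that $\ev(P_s)=C_s$. Define $\phi\colon A\to P$ by
\begin{alignat*}{2}
\cg_1&\mapsto y_{23}+y_{01}-y_2-y_3,&\qquad\ag_1&\mapsto y_1+y_3-y_{02},\\
\cg_2&\mapsto y_{13}+y_{02}-y_1-y_3,&
 \ag_2&\mapsto y_2+y_3-y_{01}-y_{03}+\tau^{t_2}y_{13},\\
\cg_3&\mapsto y_{12}+y_{03}-\tau^{t_2}y_1-y_2,&\ag_3&\mapsto0.
\end{alignat*}
This map respects \eqref{eq.A}: both sides of the last relation go to
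$\Delta_2(y_1+y_3)$, and both sides of the others go to zero. By
\eqref{eq.identity}, we have $\ev\phi(\cg_i)=0$. It follows that
$\ev\phi(\ag_i)=\Delta_i\kappa$; these functions are $\binom{n_2}2$, $n_1n_2$,
and~$0$.

\begin{proposition}\label{prop.exact}
There is an exact sequence
\[
0\longrightarrow A\xrightarrow{(\phi,\psi)}P\oplus\Lambda
\longrightarrow\tilde C\longrightarrow0,
\]
where the second map is $(y,\lambda)\mapsto\ev y-\lambda\kappa$.
\end{proposition}

\begin{proof}
If $(y,\lambda)$ is in the kernel, the cubic term shows that
$\lambda\in\psi(A)$. So it suffices to prove that $\phi$ maps $B:=\Ker\psi$
isomorphically onto $\Ker\ev$. Put
\begin{alignat*}{3}
\bg_1&:=\Delta_1\Delta_3\cg_1,&\quad\bg_2&:=-\Delta_2\Delta_3\cg_2,&\quad
\bg_3&:=-\Delta_1\Delta_3\cg_3,\\
y_1'&:=\Delta_2\Delta_3y_1,&y_2'&:=\Delta_1\Delta_3y_2,&
y_3'&:=-\Delta_1\Delta_3y_3.
\end{alignat*}
Relations \eqref{eq.A} imply $\bg_1+\bg_2+\bg_3=0$, as observed in
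\cite[\S4.1]{D2}. Besides,
\[
\phi(\bg_1)=y_3'-y_2',\qquad\phi(\bg_2)=y_1'-y_3',\qquad\phi(\bg_3)=y_2'-y_1'.
\]

The annihilator of $y_{0i}+y_{jk}$ in the Laurent polynomial ring
$\Lambda/\Delta_{e_i}$ is generated by $\Delta_i\Delta_j$. Hence, by looking at
the short components, we see that an element of $B\cap\Ker\phi$ has the form
$\sum\lambda_i\bg_i$. The long components then give
$\lambda_j\equiv\lambda_k\bmod(\Delta_{e_j},\Delta_{e_k})$ for all $j,k$. So
there is $\lambda\in\Lambda$ with $\lambda\equiv\lambda_i\bmod\Delta_{e_i}$ for
all~$i$. Indeed, in the ring $\Z[\Gev]$ of Laurent polynomials in the
$\tau^{e_i}$ such an element is given by inclusion and exclusion, and $\Lambda$
is free over this ring. Thus $\sum\lambda_i\bg_i=\lambda\sum\bg_i=0$, and
$\phi|_B$ is injective.

Now filter $P/\phi(B)$ by the images of $\sum\Lambda y_l'\subset\sum P_l$. The
first piece is a cyclic module on which $\Gev$ acts trivially, so it has two
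generators as a group. The next quotient is generated by the three groups
$P_l/\Lambda y'_l\cong\Z^2$. The last one is
$\bigoplus_i(P_{0i}\oplus P_{jk})/\Lambda(y_{0i}+y_{jk})\cong\Z^3$. Thus
$P/\phi(B)$ is generated by $11$ elements, and its surjection onto
$C\cong\Z^{11}$ is an isomorphism.
\end{proof}

\subsection{Symbols}
Let $F$ be the abelian group generated by symbols $\{g,f\}$, $g\in K$, $f\in C$,
which are additive in~$f$ and satisfy
\begin{gather}
\{g+g',f\}=\{g,f\}+\{g',\tau^gf\},\label{R1}\\
\{g,f\}=0\quad\text{for $g\in K_s$, $f\in C_s$},\label{R2}\\
\{g,\Delta_{g'}\kappa\}=\{g',\Delta_g\kappa\}.\label{R3}
\end{gather}
Define $\partial\colon F\to C$ by $\partial\{g,f\}=\Delta_gf$, and let
$X:=\Ker\partial$.

\begin{proposition}\label{prop.X}
One has $\Hom(\TT,\Q/\Z)\cong\Tors X$.
\end{proposition}

\begin{proof}
Take the homology of $K$ in Proposition~\ref{prop.exact}. The coinvariants of
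$P\oplus\Lambda$ are torsion free. Hence, $A\otimes_\Lambda\Z[G]$ has the same
torsion as the cokernel of $H_1(K,P)\to H_1(K,\tilde C)$. In the exact sequence
\[
\textstyle\bigwedge^2K\longrightarrow H_1(K,C)\longrightarrow H_1(K,\tilde C)
\longrightarrow K
\]
the last group is torsion free. So we need the torsion of $H_1(K,C)$ modulo
the images of $H_1(K,P)$ and $\bigwedge^2K$.

By the bar resolution, $H_1(K,C)$ is the kernel of $\partial$ on the group of
symbols modulo \eqref{R1}. By Shapiro's lemma, the image of $H_1(K,P_s)$ is
generated by the symbols in \eqref{R2}. The image of $g\wedge g'$ is the
difference of the two sides of \eqref{R3}. Now use Theorem~\ref{th.D}.
\end{proof}

\section{The quadratic terms}\label{S.leading}

\subsection{The groups $U$ and $Z$}
Let $\nabla_g$ denote the derivative along~$g$; for elements of $\tilde C$, we
treat $\theta$ as a constant. Consider the map
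$\nabla\colon Q(N)\to\Gev^*$, $g\otimes q\mapsto\nabla_gq$. Its image is
generated by the forms $d_s\chi_s$, $s$ short, and $d_lx_l$. By
\eqref{eq.span},
\begin{equation}\label{eq.image}
\nabla Q(N)=\GG^*\ \text{ if $N\subset\Gev$},\qquad
\nabla Q(N)=\Gev^*\ \text{ otherwise}.
\end{equation}
Let $U:=\Ker\nabla$, so that $Q(N)\cong U\oplus\Z^3$. Let $Z\subset U$ be the
image of
\[
\omega\colon\textstyle\bigwedge^2N\to U,\qquad
g\wedge g'\mapsto g\otimes\nabla_{g'}\kappa_3-g'\otimes\nabla_g\kappa_3,
\qquad\kappa_3:=\frac12n_1n_2^2.
\]
Let $F_D\subset F$ be generated by the symbols with $f\in D$. Then
$F/F_D=Q(N)/m_1Z$, and we have an exact sequence
\begin{equation}\label{eq.LX}
0\longrightarrow L\longrightarrow X\longrightarrow U/m_1Z,\qquad L:=X\cap F_D.
\end{equation}

\begin{lemma}\label{lem.Z}
The group $U$ is finite. The group $Z$ is generated by $\omega(v\wedge hw)$,
its order is~$z$, and $z\mid m_3/m_2$. If $h=1$, then $U=Z$.
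\end{lemma}

\begin{proof}
The three functionals $\nabla_{e_j}\nabla_{e_k}$ identify
$Q/\gen{q_1,q_2,q_3}$ with~$\Z^3$. They induce a surjection
\[
\beta=(\beta_i)\colon Q(N)\to\textstyle\bigoplus_iN/(N_{0i}+N_{jk}),
\]
whose kernel is the image of $\sum N\otimes q_l$. The map $\nabla$ takes this
kernel isomorphically onto $\bigoplus\Z d_lx_l$. Hence, $\beta$ is injective
on~$U$ and, by \eqref{eq.image},
\begin{equation}\label{eq.U}
|U|=2^\varepsilon k_1k_2k_3/(d_1d_2d_3),
\end{equation}
where $\varepsilon=1$ if $N\subset\Gev$ and $\varepsilon=0$ otherwise.

Fix $i$ and let $\lambda:=\kappa(\,\cdot\,,e_j,e_k)\in\GG^*$. Then
$\beta_i\omega(g\wedge g')=\lambda(g')g-\lambda(g)g'$. For $r:=m_3/m_1$ we have
$r\GG=r\GG_{0i}+r\GG_{jk}\subset N_{0i}+N_{jk}$, so $\omega(N\wedge r\GG)=0$.
Thus $\omega(v\wedge hw)$ generates~$Z$, and its order divides $m_3/m_2$.

Write $N=\Z g\oplus N_{0i}$. The target of $\beta_i$ is cyclic of order~$k_i$,
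generated by~$g$, and $\beta_i(Z)=\lambda(N_{0i})g$. Since $\lambda(e_i)=-1$,
the forms $\lambda,\chi_{0i},\chi_{jk}$ are a basis of~$\GG^*$. The last two
vanish on $N_{0i}$ modulo~$k_i$. Hence, $\lambda(N_{0i})$ is generated by
$c_{0i}$ modulo~$k_i$. So $|\beta_i(Z)|=k_i/\gcd(k_i,c_{0i})$, and $|Z|=z$.

Let $h=1$. Then $\GG/N$ is cyclic and $z=\lcm(k_i)$. Put
$r_i:=[\GG:N+\Z e_i]=k_id_{0i}d_{jk}$. We have $d_i=\gcd(r_j,r_k)$ and
$2^\varepsilon=\gcd(r_1,r_2,r_3)$, so \eqref{eq.U} becomes
\[
|U|=\lcm(r_1,r_2,r_3)\big/\textstyle\prod_{s\text{ short}}d_s.
\]
This equals $z$ at each prime dividing no short~$d_s$. If $p\mid d_s$ with
$s=0i$ or $jk$, then $N+p\GG$ is the kernel of $\chi_s\bmod p$, which contains
neither $e_j$ nor~$e_k$. Then $p\nmid r_jr_k$, and $|U|=k_i=z$ at~$p$.
\end{proof}

\begin{lemma}\label{lem.UZ}
The map $\nu$ embeds $U/Z$ in~$\bar Q$, and $U/Z\cong[a_1,a_2,a_3]$.
\end{lemma}

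\begin{proof}
By Lemma~\ref{lem.Z} applied to~$N'$, the kernel of $\nabla$ on $Q(N')$ is
generated by $\omega(v\wedge w)$. Its image in $Q(N)$ is~$Z$. So \eqref{eq.W}
gives an exact sequence
\[
0\longrightarrow U/Z\longrightarrow\bar Q\xrightarrow{\nabla_v}J
\longrightarrow0,\qquad J:=\nabla Q(N)/h\nabla Q(N').
\]
Since $h\bar Q=0$, we may work at a prime $p\mid h$. By \eqref{eq.par}, any
three of the $q_s$ are independent in $Q/p$. Hence, the three smallest of the
six invariant factors of $\bar Q$ are $a_1,a_2,a_3$.

By \eqref{eq.image}, $J\cong[h,h,h]$ unless $p=2$ and the type is~III. If
$J\cong[h,h,h]$, the sequence splits and we are done. In the remaining case,
$J=\GG^*/h\Gev^*\cong[h/2,h,h]$. The first summand is generated by
$\nabla_vq_l$, where $x_l(v)$ is odd. As $c_l=h/2$, the sequence again splits.
By Lemma~\ref{lem.small}, $h/2$ annihilates $q_1,q_2,q_3$ and a short~$q_s$, and
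these four are independent in $Q/2$. So at most two invariant factors of
$\bar Q$ equal~$h$, and $J$ accounts for the three largest ones.
\end{proof}

\begin{lemma}\label{lem.top}
The group $U/m_1Z$ is isomorphic to $[a_1,2a_2,b/2]$ in case \textup{(E2)} and
to $[a_1,a_2,b]$ otherwise.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem.Z} and~\ref{lem.UZ}, the order is $a_1a_2b$ and the statement
holds at the primes not dividing~$m_1$. Work at $p\mid m_1$. The group
$a_3U\subset Z$ is cyclic, so at most one invariant factor of $U$
exceeds~$a_3$. Therefore, it suffices to prove that
\[
U/a_3U\cong[a_1,a_2,a_3],
\]
except for $p=2$ in case (E2), where we claim that $a_3=2a_2$ and
$U/a_3U\cong[a_1,a_3,a_3]$. Indeed, $a_3U$ is then $Z$ or $2Z$, respectively,
and contains $m_1Z$.

Choose $s\ne s'$ with $c_s=a_1$ and $c_{s'}=a_2$. For each $t$ with
$a_3\mid c_t$, and in particular for $t\ne s,s'$, we have
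$N_t+a_3N=hN'+a_3N$. Indeed, one side contains the other, and both give free
direct summands of rank~$2$ in $N/a_3$. If the $q_t$ with $a_3\mid c_t$
generate~$Q$, we conclude that
\[
Q(N)/a_3=\bar Q/a_3\cong[a_1,a_2,a_3,a_3,a_3,a_3].
\]
This gives the claim, since $Q(N)\cong U\oplus\Z^3$. By \eqref{eq.par}, these
$q_t$ fail to generate~$Q$ exactly when $\{s,s'\}=\{0i,jk\}$ and $a_2\ne a_3$.
Assume that this is the case.

The forms $\chi_j,\chi_k$ are $\pm\chi_s\pm\chi_{s'}$. So $\gcd(d_s,d_{s'})$
divides $d_j$ and~$d_k$, and Lemma~\ref{lem.c} gives
$a_3\mid c_l\mid a_2d_l'$ for $l=j,k$. Thus $p$ divides both $d_j'$ and~$d_k'$.
Hence, $p=2$, the type is~II, and we are in case (E2). The numbers $d'_s$ and
$d'_{s'}$ are odd, so $d_j',d_k'$ are not both divisible by~$4$. It follows that
$a_3=2a_2$.

Write $Q=Q'\oplus\Z q_{s'}$, where $Q'$ is generated by the other seven~$q_t$.
Then $q_s=q'-q_{s'}$, where $q':=q_j+q_k$ is primitive in~$Q'$. The group
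$Q(N)/a_3$ is the quotient of $(Q'\oplus\Z)/a_3$ by the elements
\[
\bigl(\nu(g)q',\,-\chi_{s'}(g)/d_{s'}\bigr),\qquad g\in N_s.
\]
Such an element vanishes if $g=hy$ with $y\in N_s'$, because $h/d_{s'}=a_2$ and
$\chi_{s'}(y)=\pm\chi_j(y)$ is even. So only one relation remains, given by a
vector $g\in a_1v+hN'$, and it is $a_1$ times a primitive element. Thus
$Q(N)/a_3\cong[a_1,a_3,a_3,a_3,a_3,a_3]$, as required.
\end{proof}

\subsection{The image of $X$}

\begin{lemma}\label{lem.onto}
The map $X\to U/m_1Z$ in \eqref{eq.LX} is onto, except in case \textup{(E1)},
where its image has index two.
\end{lemma}

\begin{proof}
An element of $F$ maps to $U/m_1Z$ if and only if its boundary has no linear
term. Hence, the cokernel is $(\partial F\cap\gen{1,\theta})/\partial F_D$.

Let $\delta=0$, so that $m_1$ is odd. The group $\partial F_D$ contains $m_1$
and $\Delta_g\eta_1=\eta_1(g)-\theta$ for $g\in K\smallsetminus\Gev$. So it
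suffices to show that the constants in $\partial F$ are divisible by~$m_1$. The
substitution $\theta\mapsto\frac12$ commutes with translations. Followed by
evaluation at~$0$, it maps $\partial F$ to $m_1\Z[\frac12]$, which proves the
claim.

Let $\delta=1$, and let $n$ be the greatest integer with $K\subset n\Gev$. Then
$\partial F_D=n\Z$, and $\partial F$ is generated by $n$ and the affine
functions
\[
\chi_s(g)\chi_s+\tbinom{\chi_s(g)}2\quad\text{($s$ short)},\qquad
x_l(g)\chi_l,\qquad g\in K.
\]
If $n$ is odd, their values at $0$ lie in $n\Z$. If $n$ is even and the forms
$\chi_{0i},\chi_{jk}$, which have the same parity on~$\Gev$, are even on
$n^{-1}K$, then the values at $\frac12e_i$ lie in $n\Z$. In both cases, the
cokernel vanishes.

It remains to consider the case where $n$ is even and no short form is even on
$n^{-1}K$. This is precisely (E1), with $n=m_1$. The values at $0$ lie in
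$\frac n2\Z$. Take three short forms with sum zero (adjusting signs) and an odd
multiple $r$ of~$n$ that each of them attains on~$K$. The sum of the three
corresponding functions is $3\binom r2$, an odd multiple of~$\frac n2$.
\end{proof}

\section{Proof of Theorem \ref{th.main}}\label{S.main}

\subsection{The lower terms}
Put $H:=D$ if $\delta=1$ and $H:=\Aff$ if $\delta=0$, and let $H_s:=H\cap C_s$.
Write $H=\Z\oplus O$ and $H_s=\Z\oplus O_s$, where $O$ and $O_s$ consist of the
functions vanishing at~$0$. Thus $O=\GG^*$ if $\delta=0$. If $\delta=1$, then
$O$ has the basis $\theta,\eta_1,\eta_2,\eta_3$, and
\begin{equation}\label{eq.O}
O_{0i}=\gen{\eta_j-\eta_k},\qquad O_{jk}=\gen{\eta_j+\eta_k-\theta},\qquad
O_l=\gen{\theta,\eta_l}.
\end{equation}
As before, we have a map $\nabla\colon O(N)\to\frac12\Z$. Denote its kernel
by~$V$.

Let $\tilde L$ be the kernel of $\partial$ on the group of symbols $\{g,f\}$,
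$f\in H$, subject to \eqref{R1} and \eqref{R2} only. By \eqref{eq.const}, there
is an exact sequence
\begin{equation}\label{eq.L}
\Z/a_1\longrightarrow\tilde L\longrightarrow V\longrightarrow0,
\end{equation}
in which $1\in\Z/a_1$ goes to $\gamma:=\{m_1v,1\}$.

\begin{lemma}\label{lem.L}
The natural map $\tilde L\to L$ is onto.
\end{lemma}

\begin{proof}
The group $L$ is the image of $H_1(K,D)$, so we may assume $\delta=0$. Write
$K=K_1\oplus\Z g$. On $D/\Aff\cong\Z$, the group $K_1$ acts trivially and $g$
acts by~$-1$. Hence, $H_1(K,D/\Aff)$ is generated by the symbols
$\{g',\eta_1\}$, $g'\in K_1$. These lift to cycles with coefficients in~$D$,
which vanish in $F$ by \eqref{R2}.
\end{proof}

\begin{lemma}\label{lem.rigid}
The map $\nabla$ is injective on $O(N')$.
\end{lemma}

\begin{proof}
As $\nabla\ne0$, it suffices to show that $\dim\Hom(O(N'),\FF_p)\le1$ for
all~$p$. An element of this space is a homomorphism
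$\xi\colon O\to\Hom(N',\FF_p)$ taking each $O_s$ to the line $(N_s')^\perp$.
This line contains $r(\chi_s)$, where $r\colon\GG^*\to\Hom(N',\FF_p)$ is the
restriction, a map of rank at least~$2$.

Some face of the tetrahedron in \S\ref{s.forms} is mapped by $r$ to a
nondegenerate triangle. On the edges of this face, $\xi=\mu r$ for a single
scalar~$\mu$. Two of the edges leaving the fourth vertex have independent
images under~$r$. The map $\xi-\mu r$ takes the same value on these two edges,
and this value lies in two distinct lines. So $\xi=\mu r$ on~$\GG^*$, which
settles the case $\delta=0$.

Let $\delta=1$, so that $O=\GG^*\oplus\Z\eta_1=\sum O_l$. If the three lines
$(N_l')^\perp$ coincide, then $\xi$ has rank at most one, $\mu=0$, and $\xi$ is
determined by $\xi(\eta_1)\in(N_1')^\perp$. Otherwise, $\xi$ is determined
by~$\mu$, since for $\mu=0$ the common value of the $\xi(\eta_l)$ lies in all
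three lines.
\end{proof}

By Lemma~\ref{lem.rigid} and \eqref{eq.W}, the sequence
\begin{equation}\label{eq.V}
0\longrightarrow V\xrightarrow{\ \nu\ }\bar O\xrightarrow{\nabla_v}
\nabla O(N)/h\nabla O(N')\longrightarrow0
\end{equation}
is exact. In particular, $L$ is finite and vanishes at all primes not
dividing~$h$. Until the end of \S\ref{s.E3}, we work at a fixed prime
$p\mid h$. Choose $o\in O$ as follows:
\begin{itemize}
\item if $p=2$, $\delta=1$, and the type is I or III, let $o:=\eta_l$ with
$x_l(v)\notin2\Z$;
\item otherwise, let $o$ be a short form with $p\nmid o(v)$.
\end{itemize}

\begin{lemma}\label{lem.V}
The map $\nu$ induces an isomorphism $V\to\bar O/\gen o$, and
$\bar O/\gen o\cong[a_1,a_2,b']$.
\end{lemma}

\begin{proof}
The last group in \eqref{eq.V} is generated by $\nabla_vo$. Its order is $h/2$
if $p=2$ and the type is~III, and $h$ otherwise. By Lemma~\ref{lem.small}, the
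same number annihilates $o\in\bar O$. This proves the first assertion.

The forms $\chi_s$ with $c_s\ne h$ vanish at $v$ modulo~$p$. If $p$ is odd or
$\delta=0$, any two of them are a basis of $\GG^*/\gen o$, and this group
contributes $[a_1,a_2]$. If $p$ is odd and $\delta=1$, then
$O=\GG^*\oplus\Z\theta$ compatibly with all~$O_s$, and $\theta$
contributes~$\Z/b'$.

Let $p=2$ and $\delta=1$. In type~I, $O/\gen o=\GG^*$, and $c_s=h$ outside a
triangle of short forms. We get $[a_1,a_2,h]$, and $b'=h$.

In types II and~III, identify $O/(2O+\gen o)$ with the kernel of $\nabla_v$ on
$O/2O$, a space of dimension~$3$. It contains the image of $O_s$ if and only if
$s$ is $0i$, $jk$, or a long index with $x_s(v)$ even. By \eqref{eq.O}, the two
short subgroups span a plane, and any other two of these subgroups span the
whole space. By Lemma~\ref{lem.small}, among these indices there are a long one
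and a short one whose $c_s$ divide $c_t$ for every remaining index~$t$. So the
remaining indices can be ignored.

If the two smallest $c_s$ are the short ones, they give the invariant factors
$a_1,a_2$, and the smallest long one gives~$b'$. Otherwise, one of the two
smallest is a long one, equal to~$b'$, and it gives two invariant factors. In
both cases, the result is $[a_1,a_2,b']$.
\end{proof}

\subsection{Two homomorphisms}
We will split off $L$ by mapping $X$ to
\[
Y:=\bar H/\gen o=\Z/a_1\oplus\bar O/\gen o\cong[a_1,a_1,a_2,b'].
\]
Put $\bar v:=m_1v$, $\Delta:=\Delta_{\bar v}$, and
$\varphi_r:=\sum_{0\le j<r}\tau^{j\bar v}$. Let $R\subset C$ be the subgroup
generated by
\[
\varphi_{c_s}f,\quad f\in C_s,\qquad\text{and}\qquad
\Delta_{m_2y}f,\quad y\in N',\ f\in\tilde C.
\]
It is a submodule containing $\varphi_hC$. Define
\[
\rho\colon F\to C/R,\qquad\{g,f\}\mapsto\varphi_rf
\quad\text{for $g\equiv r\bar v\bmod m_2N'$, $r\ge0$}.
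\]
This map clearly respects \eqref{R1}. It respects \eqref{R2} by
Lemma~\ref{lem.c}, and it takes both sides of \eqref{R3} to
$\varphi_r\varphi_{r'}\Delta\kappa$. Since $\Delta\varphi_r=\Delta_{r\bar v}$,
each element of $\rho(X)$ has a representative $f$ with
\begin{equation}\label{eq.inv}
\Delta f\in\textstyle\sum_{y\in N'}\Delta_{m_2y}C.
\end{equation}
In particular, $\varphi_h$ acts on $\rho(X)$ as~$h$, and so $h\rho(X)=0$.

Let $R_0:=\sum c_sC_s$; this group contains $hC+a_1\Z$.

\begin{lemma}\label{lem.pi}
The projection $H\to Y$ extends to a homomorphism $\pi\colon C\to Y$ with
$\pi(R_0)=0$. If $p$ is odd and $\delta=0$, we can also have
$\pi(1-2\theta)=0$.
\end{lemma}

\begin{proof}
Choose a short index $s_0$ with $c_{s_0}=h$. The groups $C_s$ are permuted by
the permutations of $t_0,\dots,t_3$, so we may assume $s_0=03$. Evaluation at
the five points $0$, $t_1$, $t_2$, $-t_3$, $t_1+t_2$ is an isomorphism
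$D\to\Z^5$: the first four are an affine basis of~$\GG$, and
$(\Delta_1\Delta_2\eta_1)(0)=-1$. Interpolation at these points defines a
retraction $C\to D$.

On the five points, each short form other than $\chi_{03}$ takes two
consecutive values, and each long form takes three. So the retraction maps
$C_s$ to $D_s$ for all $s\ne s_0$. As $hY=0$, we are done if $\delta=1$. If
$\delta=0$, compose with a retraction $D\to\Aff$. For $p$ odd, take
$\theta\mapsto\frac12$. For $p=2$, any retraction will do, since all $c_l=h$.
\end{proof}

\subsection{The splitting}\label{s.split}

\begin{proposition}\label{prop.split}
One has $X\cong Y\oplus X/L$ at~$p$, unless $p=2$ and \textup{(E3)} holds. In
the latter case,
$X/\gen{\frac h4\gamma}\cong Y/\gen{\frac h4}\oplus X/L$, and the kernel of
$\rho$ on $L$ is contained in $\gen{\frac h4\gamma}$.
\end{proposition}

\begin{proof}
Suppose that $\pi(R)=0$. Then $\pi\rho\colon X\to Y$ is defined. By
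\eqref{eq.L} and Lemma~\ref{lem.V}, its composition with $\tilde L\to X$ is an
isomorphism. By Lemma~\ref{lem.L}, $L\cong Y$ is then a direct summand of~$X$.
The same argument applies modulo the constant $h/4$. To find $\pi(R)$, we use
\begin{gather*}
\varphi_cf=cf+\tbinom c2\Delta f+\tbinom c3\Delta^2f,\\
\Delta_{m_2y}f=m_2\Delta_yf+\tbinom{m_2}2\Delta_y^2f+\tbinom{m_2}3\Delta_y^3f.
\end{gather*}
The first formula holds for the polynomials in~$C$, and for all $f\in C$ if
$\delta=1$. The second holds for the polynomials in~$\tilde C$. In each, the
last term is a constant.

\smallskip
\emph{The case $p>2$.} Each module involved is generated by its polynomials
and, possibly, by $1-2\theta$. This function spans a submodule. It is
$K$-invariant if $\delta=1$ and is annihilated by $\pi$ if $\delta=0$. So we
need only consider polynomials. For $f\in C_s$ and $c=c_s$ in the first formula,
and for any $f$ in the second, all terms lie in~$R_0$. This needs comment only
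for the last terms when $p=3$. If $3\mid\chi_s(v)$, then $3\mid\Delta^2f$. In
all other cases, the last term is a multiple of $h/3$, hence of~$a_1$ by
Lemma~\ref{lem.small}.

\smallskip
\emph{The case $p=2$.} Now $c$ divides $\binom c3$, and $h/2\in R_0$. We list
the generators of~$R$. In (b)--(d), we have $f\in C_s$ and $c:=c_s$, and the
\emph{error} is $\varphi_cf-cf$.
\begin{itemize}
\item[(a)] One has $\Delta_{m_2y}\tilde C\subset m_2C+\frac{m_2}2\Aff$. For
polynomials, use the second formula. For $C_l$, use $\Delta_gf_l=k\chi_l+k^2$
and $\Delta_g\eta_l=k$, where $g\in\Gev$ and $k=x_l(g)$.

\item[(b)] Let $s$ be short and $k:=\chi_s(\bar v)$. Then $\Delta\chi_s=k$ and
$\Delta f_s=k\chi_s+\binom k2$. The error lies in $cC_s$ if $c$ is odd or
$4\mid k$. If $k$ is odd, then $m_1$ is odd, $c=h$, and the error lies in
$\frac h2\Aff$. If $c$ is even and $k\equiv2\bmod4$, the error lies in
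$cD_s+\frac c2\Z$; here $c=h$ if $m_1$ is even, and $c\in\{h,h/2\}$ if $m_1$ is
odd.

\item[(c)] Let $s=l$ be long, $\delta=1$, and $k:=x_l(\bar v)$. The error lies
in $cC_l$ if $c$ is odd or $k$ is even. Otherwise, it lies in
$\frac c2\gen{1,\chi_l}$, and there are three possibilities: type~I with
$m_1\equiv2\bmod4$ and $c=h$; type~II with $m_1$ odd and $c=h$; type~III with
$m_1$ odd, $4\mid h$, and $c=h/2$.

\item[(d)] Let $s=l$ be long and $\delta=0$. Then $m_1$ is odd, the type is~I,
and $c=h$. The function $f':=(1+\tau^{\bar v})f$ lies in
$\gen{1,\chi_l,\binom{\chi_l}2}$, and
\[
\varphi_cf=\textstyle\sum_{0\le j<c/2}\tau^{2j\bar v}f'\equiv
\frac c2f'+\binom{c/2}2\Delta_{2\bar v}f'\bmod\frac h2\Z.
\]
This element lies in $\frac h2C+\binom{c/2}2\Z$.
\end{itemize}

Let $m_1$ be odd. In types I and~III we have $\frac h2Y=0$ by
Lemma~\ref{lem.small}. In type~II, the group $\pi(\Aff)$ is generated by
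$1,\chi_{0i},\chi_{jk}$. In all types, therefore, $\pi(\frac h2\Aff)=0$. In
type~III with $4\mid h$, some long $c_{l'}$ divides $h/4$. Since
$\chi_l\equiv\chi_{l'}\bmod2\GG^*$, the map $\pi$ then annihilates
$\frac h4\gen{1,\chi_l}$ for all~$l$. By (a)--(d), $\pi(R)$ is zero if
$4\nmid h$, and lies in $\gen{h/4}$ if $4\mid h$. The latter subgroup of~$Y$ is
zero unless $a_1=h/2$, which is case (E3).

Let $m_1$ be even. By (a)--(c), $R\subset R_0$ unless $m_1\equiv2\bmod4$ and the
type is~I. In this last case, replace $\pi$ with
\[
\pi'(f):=\pi(f)+(\nabla_v^2f)\,\pi(\theta),\qquad
f\in C':=\{f\in C\mid\nabla_v^2f\text{ is integral}\},
\]
which agrees with $\pi$ on~$H$. The linear part of \eqref{eq.inv} shows that
$\nabla_v^2f\in\frac h2\Z$, so the elements of $\rho(X)$ are represented
in~$C'$. On the generators (a) and (b), and on $\varphi_{c_l}D_l$, the map
$\pi$ vanishes and $\nabla_v^2$ takes values in~$h\Z$; for (b), recall that
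$h\mid c_s\chi_s(v)$. Finally, $\nabla_v^2(\varphi_{c_l}f_l)$ is an odd multiple
of $h/2$, and
\[
\pi(\varphi_{c_l}f_l)=\tfrac h2\pi(\chi_l)=\tfrac h2\pi(2\eta_l-\theta)
=\tfrac h2\pi(\theta).
\]
Thus $R\subset C'$ and $\pi'(R)=0$, and we can use $\pi'\rho$.
\end{proof}

\subsection{Case (E3)}\label{s.E3}
Assume (E3), work at~$2$, and put $a:=h/2=a_1=a_2$, an even number. Each $c_s$
is $a$ or~$2a$, and $b=a_3$. By Lemma~\ref{lem.small}, the type is I or~II. At
least two short forms are even at $v$ and have $d_s'$ odd. For them, $c_s=a$
and $\chi_s(v)\equiv2\bmod4$.

\begin{lemma}\label{lem.E3a}
The constant $a/2$ does not belong to~$R$.
\end{lemma}

\begin{proof}
Define $\mu\colon C\to\Z/2$ as follows. In type~II, let
$\mu(f):=(\Delta_{e_j}\Delta_{e_k}f)(0)$. In type~I, we have
$v\equiv t_i\bmod2\GG$ for some $0\le i\le3$; choose $g\notin\Gev$ with
$v\in2g+\Z t_i$, and let $\mu(f):=(\Delta_g^2f)(0)$. In both types,
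$\mu(\Aff)=0$, and $\mu(f_s)=\frac12\chi_s(v)$ for the short forms even
at~$v$. Moreover, $\mu(C_l)=0$ in type~II, and $\mu\binom{\chi_l}2=1$ in type~I.

Consider the group
\[
R':=\{af+\tfrac a2r\mid f\in C,\ r\equiv\mu(f)\bmod2\}\supset hC+a\Aff.
\]
The generators (a) of \S\ref{s.split}, and those in (b) and (c) with $c=h$, lie
in $hC+a\Aff$. Modulo this subgroup, the generators in (b) with $c=a$ are
$af+\frac a2\mu(f)$, and those in (d) are $af'+\frac a2\mu(f')$. Those in (c)
with $c=a$ lie in~$aC_l$. Hence, $R\subset R'$, and the constants in $R'$ are
the multiples of~$a$.
\end{proof}

\begin{lemma}\label{lem.E3b}
There is an element $\xi\in X$ with $\rho(a\xi)=a/2$.
\end{lemma}

\begin{proof}
We first show that $a\Aff\subset R$. By (b), the group $R$ contains $a$ and
$a\chi_s$ for two short forms even at~$v$. So it suffices to find
$\lambda\in\Aff$ with $a\lambda\in R$ and $\nabla_v\lambda$ odd. In type~I, the
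generator $\Delta_{m_2v}f_1$ shows that we can take $\lambda=\chi_1$. In
type~II, take $\lambda:=(\Delta_w-\Delta_v)\Delta_w\kappa$. Then
\[
\tbinom{m_2}2\lambda\equiv\Delta_{m_2w}\kappa-
\textstyle\sum_{0\le j<m_2}\tau^{jv}\Delta_w\kappa\bmod h\Z,
\]
and the right hand side lies in $R$ because the sum is a multiple
of~$\varphi_h$. The number $\nabla_v\lambda=\kappa(v,w,w-v)$ is odd, since the
three arguments are congruent modulo $2\GG$ to $e_1,e_2,e_3$ in some order.

As $\varphi_hC\subset R$, it follows that $hf\in R$ for every polynomial
$f\in C$. Take a short index $s$ with $c_s=a$ and
$k:=\chi_s(\bar v)\equiv2\bmod4$. By \eqref{eq.span}, the operator $\Delta$
maps $\Aff$ onto the constants and the polynomials in $C$ onto~$\Aff$. Choose a
polynomial $f'\in C$ with $\Delta f'=\chi_s$ and $f''\in\Aff$ with
$\Delta f''=\binom k2$. Then $\xi:=\{\bar v,f_s-kf'-f''\}$ lies in~$X$, and
$\rho(a\xi)\equiv af_s\equiv a/2\bmod R$ by~(b).
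\end{proof}

By Proposition~\ref{prop.split} and Lemma~\ref{lem.E3a}, the element $\gamma$
has order~$a$ and $\rho$ is injective on~$L$. By Lemma~\ref{lem.UZ}, the induced
map $X/L=U/Z\to C/(R+D)=\bar Q$ is also injective. Hence, $\rho$ is injective
on~$X$. This gives $2aX=0$ and, by Lemma~\ref{lem.E3b}, $\frac a2\gamma\in aX$.
Now Proposition~\ref{prop.split} yields
\[
|X|=a^5bb',\qquad X/aX\cong\Z/(a/2)\oplus(\Z/a)^{5+\delta}.
\]
Together with $2aX=0$, these data determine the group:
\begin{equation}\label{eq.E3}
X\cong[a/2,2a,a,a,a,b,b']\quad\text{at $2$}.
\end{equation}

\subsection{End of the proof}\label{s.end}
The groups $L$ and $U$ are finite, so $X$ is finite, and $\TT\cong X$ by
Proposition~\ref{prop.X}. The number $h$ is odd in case (E1) and even in case
(E2), so the three cases exclude each other.

By Lemmas \ref{lem.top} and~\ref{lem.onto}, the group $X/L$ is
$[a_1,a_2,b/2]$ in case (E1), where $U$ is cyclic at~$2$. It is
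$[a_1,2a_2,b/2]$ in case (E2), and $[a_1,a_2,b]$ otherwise. At the primes not
dividing~$h$, both $L$ and $[a_1,a_1,a_2,b']$ vanish. At the other primes, apply
Proposition~\ref{prop.split} and \eqref{eq.E3}.\qed

\section{Applications and examples}\label{S.examples}

\subsection{Proof of Corollaries \ref{cor.zero}--\ref{cor.diagonal}}
\label{s.cor}
Corollary~\ref{cor.zero} follows at once from Theorem~\ref{th.main}, as $a_3$ is
odd in case (E1).

The numbers $a_i$ and $b'$ divide~$h$, and so do $2a_2$ in case (E2) and $2a_1$
in case (E3). By Lemma~\ref{lem.Z}, $b$ divides
$h\gcd(m_1,m_3/m_2)=\gcd(m_2,m_3/m_1)$. This proves the bound on the exponent.

For the sharpness, let $|G|$ be odd and take $v=e_1+e_2$, $w=e_1$, $u=t_0$ in
\S\ref{s.lattice}. Two forms vanish at~$v$, and the other seven, including
$\chi_{01}$, take the values $\pm1$, $\pm2$. So $a_3=c_{01}=h$. Since
$k_1=m_3/m_1$, we get $z=m_3/m_2$ and $b=\gcd(m_2,m_3/m_1)$.

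According to \cite[\S1.2]{D2}, the group $\pi_1(\Phi[\alpha])$ is the quotient
of $K$ by the sum of the $K_s$ with $s$ short. If it is trivial, then $a_1=1$ by
\eqref{eq.const}, and at most $3+\delta$ summands in Theorem~\ref{th.main} are
nontrivial. This completes the proof of Corollary~\ref{cor.bounds}.

In the diagonal case, $N=N_{0i}+N_{jk}$ for all~$i$, so $z=1$. At each prime,
some $t_i$ belongs to $N$ and can serve as~$v$. It lies in three short
subgroups~$\GG_s$, and $\chi_l(t_i)=\pm1$. Hence, $a_3=1$ and $c_l=h$ for
all~$l$, and none of (E1)--(E3) holds. Thus $\TT\cong\Z/b'$, which is
Corollary~\ref{cor.diagonal}.\qed

\subsection{Proof of Corollary \ref{cor.smooth}}\label{s.smooth}
We recall the well known list of ten families, cf.\ \cite[\S5]{D3}. Smoothness
at the coordinate vertices forces the four monomials to be
$z_i^{d-1}z_{\sigma(i)}$ for some self-map $\sigma$ of $\{0,1,2,3\}$. If $i\ne j$
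and $\sigma(i)=\sigma(j)\notin\{i,j\}$, the surface is singular on the line
through the $i$-th and $j$-th vertices. So the graph of $\sigma$ is a disjoint
union of cycles and of chains ending in a fixed point.

A chain $0\to1$ contributes the generators $(d-1)t_0$ and $t_0+dt_1$ of~$K$. A
cycle on $\{0,1\}$ contributes $(d-1)t_0+t_1$ and $t_0+(d-1)t_1$, and an
isolated point $i$ contributes~$dt_i$. In any component, the elements
$\alpha(t_i)$ are multiples of one of them. Hence, $G$ is cyclic if some
component has at least three vertices. It is also cyclic for a chain $0\to1$
and a cycle on $\{2,3\}$, where $(d-1)t_1+(d-2)t_2\in K$. In these cases and for
the Fermat surface, $\TT=0$ by Corollary~\ref{cor.bounds}.

In the four remaining cases, $\{0,1\}$ is a component and $m_1=c_{01}=1$. Hence,
$\TT\cong[a_2,a_2,a_3,b']$.

\emph{A chain and two points.} Here $c_{02}=c_{03}=1$ and $\delta=0$, so
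$\TT=0$.

\emph{Two chains, $0\to1$ and $2\to3$.} Here $c_{23}=1$, and $c_2=1$ because
$(d-1)t_0+t_2+dt_3\in N_2$. Again $\TT=0$.

\emph{A cycle and two points.} We can take $v=(d-1)t_0+t_1$, $w=t_2$, $u=t_0$,
with $m_2=d$ and $m_3=d(d-2)$. Lemma~\ref{lem.c} gives $c_{01}=c_1=1$ and
$c_2=c_3=d/\gcd(d,2)$, while the other five $c_s$ equal~$d$. Thus $a_2=b'=1$
and $a_3=d/\gcd(d,2)$.

\emph{Two cycles.} Here $c_{23}=1$ and
\[
N_1=(d-2)\gen{e_2,e_3},\quad N_2=\gen{de_1,(d-2)e_3},\quad
N_3=\gen{de_1,(d-2)e_2}.
\]
If $d$ is odd, then $c_2=1$ and $\TT=0$. If $d$ is even, then
$N\subset\Z e_1+2\GG$. So $\delta=1$, the other four short $c_s$ are even, and
$a_3=b'=2$.\qed

\subsection{Numeric examples}
The nine quotients of \cite[\S6.1]{D2} have $m_1=1$, so that $b=a_3$. Their
invariants are as follows.
\[
\begin{array}{c|ccccccccc}
 &\alpha_1&\alpha_2&\alpha_3&\alpha_4&\alpha_5&\alpha_6&\alpha_7&\alpha_8&\alpha_9\\
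\hline
a_1&2&1&2&4&1&3&1&3&1\\
a_2&2&2&4&4&4&3&3&3&3\\
b  &4&4&4&4&4&9&9&9&3\\
b' &2&2&4&1&4&1&1&3&9
\end{array}
\]
In each case, Theorem~\ref{th.main} returns the group found there by direct
computation. The quotient $\alpha_4$ has $m_2=8$ and falls under (E3), which
accounts for its group $[2,4,4,4,4,8]$.

The other two corrections also occur. For $K=2\Gev$ we have $h=1$ and $b=2$;
this is case (E1), and $\TT=0$. For $K=4\gen{2e_1+e_2+e_3,2e_2,2e_3}$ we have
$c_{01}=c_{23}=1$, all other $c_s$ equal~$2$, and $b=8$; this is case (E2), and
$\TT\cong[2,2,4]$.

\end{document}
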